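\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Act}{Act}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title{Arithmetic Tutte polynomial, matchings\\ and Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D'Adderio and Moci interpreted the arithmetic Tutte polynomial by means of a matching between two lists, constructed from a total order on the ground set. We show that for every arithmetic matroid the matching can be chosen independently of the position of any two elements, and independently of the whole order in rank or corank at most two. These bounds are optimal.

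For representable arithmetic matroids we show that one canonical unitary matrix, the Fourier transform, serves for all orders, while in general no bijection does. We also construct such a matrix for a larger class of arithmetic matroids, arising from field extensions.
\end{abstract}

\maketitle

\section*{Introduction}

How much of Crapo's formula depends on the order of the vectors?

The Tutte polynomial of a matroid counts its bases by internal and external activity \cite{Cr}. The two statistics require a total order on the ground set, but the objects being counted do not.

A list $X$ in a finitely generated abelian group also carries a multiplicity function $m$. Motivated by toric arrangements, Moci \cite{Mo} attached to it the \emph{arithmetic Tutte polynomial}
$$
M_X(x,y):=\sum_{A\subseteq X}m(A)(x-1)^{\rk(X)-\rk(A)}(y-1)^{|A|-\rk(A)}.
$$
D'Adderio and Moci \cite{DM} introduced \emph{arithmetic matroids} to axiomatize this situation, and extended Crapo's formula to all of them:
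\begin{equation}\label{eq:main}
M_X(x,y)=\sum_{(B,T)\in\BB}x^{e^*(\psi(B,T))}y^{e(B,T)}.
\end{equation}
Here $e$ and $e^*$ are local activities on two lists $\BB$ and $\BB^*$, and $\psi:\BB\to\BB^*$ is a suitable \emph{matching}. The lists are intrinsic. The matching, as the authors point out, changes with the order.

Br\"and\'en and Moci \cite{BM} later gave a multivariate formula under weaker axioms, and a geometric formula in the representable case. Delucchi and Riedel \cite{DR} extended the latter to group actions on semimatroids, and Backman and Lenz \cite{BL} deduced the positivity of the coefficients from a convolution formula. In these extensions of Crapo's formula the objects being counted still depend on the order. The closest known order-independent statement is the product formula \cite[Theorem 4.8]{BM}, due to D'Adderio and Moci. It amounts to replacing $\psi$ by a fractional matching, with weights $1/m(B)$.

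In this paper we strengthen \eqref{eq:main} by making a single matching serve for many orders. For \emph{every} arithmetic matroid, we show that $\psi$ can be chosen before two arbitrary elements are inserted in the order. If the rank or the corank is at most two, one $\psi$ serves for all orders (\textbf{Theorem \ref{thm:general}}).

In the representable case we remove the dependence altogether. Formula \eqref{eq:main} says that the coefficients of $M_X$ are the ranks of the blocks into which the activities cut the permutation matrix of $\psi$. We show that a canonical unitary matrix, the Fourier transform, has this property for all orders at once (\textbf{Theorem \ref{thm:fourier}}). More generally, we prove that degrees of field extensions define arithmetic matroids, and that these also admit such a matrix (\textbf{Theorem \ref{thm:fields}}).

The strongest statement one could hope for is that \eqref{eq:main} always holds with one bijection for all orders. We disprove it, even for lists of integer vectors (\textbf{Theorem \ref{thm:no2}}). We also show that ``two'' cannot be replaced by ``three'' anywhere in Theorem \ref{thm:general}, even if matrices are allowed in place of bijections (\textbf{Theorem \ref{thm:no1}}).

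\bigskip

The first section recalls the definitions and introduces linear matchings.

The second section treats arbitrary arithmetic matroids.

The third section treats the representable case. There we also show that any two orders share a bijective matching.

The fourth section is about field extensions, and the fifth contains the counterexamples.

In the last section we observe that, after a large enough dilation, every arithmetic matroid has a bijective matching for all orders.

\section{Activities and matchings: definitions}

\subsection{Arithmetic matroids}

Let $\MM_X$ be a matroid of rank $r$ on a finite list $X$. Repeated elements are regarded as distinct. We write $A^c$ for $X\setminus A$ and $\triangle$ for the symmetric difference, and we omit braces around singletons.

An \emph{arithmetic matroid} $(\MM_X,m)$ is given by a function $m$ from the sublists of $X$ to the positive integers such that:
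\begin{enumerate}
\item if $v$ depends on $A$, then $m(A\cup v)$ divides $m(A)$;
\item if $v$ does not depend on $A$, then $m(A)$ divides $m(A\cup v)$;
\item if $A,F,T$ are disjoint and $\rk(C)=\rk(A)+|C\cap F|$ whenever $A\subseteq C\subseteq A\cup F\cup T$, then $m(A)m(A\cup F\cup T)=m(A\cup F)m(A\cup T)$;
\item if $A\subseteq A'$ and $\rk(A')=\rk(A)$, then $\sum_{A\subseteq C\subseteq A'}(-1)^{|C\setminus A|}m(C)\ge0$;
\item if $A\subseteq A'$ and $\rk(A')=\rk(A)+|A'\setminus A|$, then $\sum_{A\subseteq C\subseteq A'}(-1)^{|A'\setminus C|}m(C)\ge0$.
\end{enumerate}
Its \emph{dual} is the dual matroid with multiplicity $m^*(A):=m(A^c)$.

Let $X$ generate a subgroup of finite index in a finitely generated abelian group $G$. Let $G_A$ be the group of elements having a positive multiple in $\langle A\rangle$. Then $m(A):=|G_A:\langle A\rangle|$ defines an arithmetic matroid \cite{DM}. Those of this form are called \emph{representable}.

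\subsection{Activities}

Let $B$ be a basis. We say that $b\in B$ and $c\in B^c$ are \emph{linked} if $B\triangle\{b,c\}$ is a basis. A sublist $S$ is \emph{molecular} for $B$ if it contains no linked pair, that is, if every element of $S\setminus B$ depends on $B\setminus S$. For such an $S$, axiom (3) gives
\begin{equation}\label{eq:mol}
m(B\cup S)\,m(B\setminus S)=m(B)\,m(B\triangle S).
\end{equation}

All orders are total. Given an order on $X$, an element is \emph{active} for $B$ if it precedes every element linked to it. The active elements form a molecular sublist $\Act(B)$. We use Crapo's partition in the following form (\cite{Cr}; see also \cite[Proposition 4.4]{BM}).

\begin{Thm}[Crapo]\label{thm:crapo}
Every $A\subseteq X$ can be written uniquely as $B\triangle S$, with $B$ a basis and $S\subseteq\Act(B)$. Moreover $r-\rk(A)=|S\cap B|$ and $|A|-\rk(A)=|S\setminus B|$.
\end{Thm}

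\subsection{The two lists}

For a spanning sublist $T$, put $\mu(T):=\sum_{C\supseteq T}(-1)^{|C\setminus T|}m(C)$. The list $\BB$ contains $\mu(T)$ copies of each pair $(B,T)$, where $B\subseteq T$ is a basis. The same construction in the dual gives $\mu^*$ and a list $\BB^*$ of pairs $(B^c,\widetilde T)$. Given an order, the \emph{local activities} are
$$
e(B,T):=|\Act(B)\cap T\cap B^c|,\qquad e^*(B^c,\widetilde T):=|\Act(B)\cap\widetilde T\cap B|.
$$

Whenever a basis $B$ is fixed, we write $N:=m(B)$. We denote by $\Omega\subseteq\BB$ and $\Omega^*\subseteq\BB^*$ the lists of pairs with first entry $B$ and $B^c$ respectively. For $E\subseteq B^c$ and $I\subseteq B$, set
$$
U_E:=\{(B,T)\in\Omega\mid E\subseteq T\},\qquad
V_I:=\{(B^c,\widetilde T)\in\Omega^*\mid I\subseteq\widetilde T\}.
$$
By M\"obius inversion, the two lists are characterized by
\begin{equation}\label{eq:UV}
|U_E|=m(B\cup E),\qquad |V_I|=m(B\setminus I).
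\end{equation}
In particular $|\Omega|=|\Omega^*|=N$.

\subsection{Matchings and linear matchings}

A \emph{matching} $\psi:\BB\to\BB^*$ consists of a bijection $\psi_B:\Omega\to\Omega^*$ for each basis $B$. It is \emph{valid} for an order if \eqref{eq:main} holds. The main theorem of \cite{DM} provides a valid matching for each order.

A \emph{linear matching} $\Psi:\CC^{\BB}\to\CC^{\BB^*}$ consists of an isomorphism $\Psi_B:\CC^{\Omega}\to\CC^{\Omega^*}$ for each basis $B$. It is \emph{valid} for an order if, for all $i,j$, the coefficient of $x^iy^j$ in $M_X$ is the rank of the submatrix of $\Psi$ formed by the rows with $e^*=i$ and the columns with $e=j$. We identify a matching with its permutation matrix, and the two notions of validity then agree.

Let $\Pi_j$ be the coordinate projection of $\CC^{\BB}$ on the pairs with $e=j$. Let $\Pi_i^*$ be the coordinate projection on the pairs with $e^*=i$, transported to $\CC^{\BB}$ by $\Psi$. The rank in the definition is that of $\Pi_i^*\Pi_j$.

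For a fixed basis $B$, define idempotents on $\CC^\Omega$ by
$$
P_c:=\mathbf 1_{U_c}\quad(c\in B^c),\qquad P_b:=\Psi_B^{-1}\mathbf 1_{V_b}\Psi_B\quad(b\in B),
$$
where indicator functions act by multiplication. Adapting a term of \cite{DM}, we call $\Psi_B$ \emph{equidistributed} on a molecular sublist $Y$ if the $P_v$ with $v\in Y$ commute, and
$$
\tr\prod_{v\in S}P_v=m(B\triangle S)\qquad\text{for all }S\subseteq Y.
$$
For a bijection, this trace is $|U_{S\setminus B}\cap\psi_B^{-1}(V_{S\cap B})|$.

\begin{Lem}\label{lem:crit}
Fix an order and a linear matching $\Psi$.
\begin{enumerate}
\item[(a)] If each $\Psi_B$ is equidistributed on $\Act(B)$, then $\Psi$ is valid.
\item[(b)] If $\Psi$ is valid, then every $\Pi_i^*$ commutes with every $\Pi_j$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) We argue as in \cite[Section 4]{BM}. On $\CC^\Omega$ we have
$$
\sum_i x^i\Pi_i^*=\prod_{b\in\Act(B)\cap B}\bigl(1+(x-1)P_b\bigr),\qquad
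\sum_j y^j\Pi_j=\prod_{c\in\Act(B)\setminus B}\bigl(1+(y-1)P_c\bigr).
$$
So $\Pi_i^*$ and $\Pi_j$ commute, and the rank of their product is its trace. By Theorem \ref{thm:crapo},
$$
\sum_{i,j}\tr(\Pi_i^*\Pi_j)x^iy^j
=\sum_B\sum_{S\subseteq\Act(B)}m(B\triangle S)(x-1)^{|S\cap B|}(y-1)^{|S\setminus B|}=M_X(x,y).
$$

(b) Put $H:=\CC^{\BB}$. For each $j$ we have $\Pi_jH\subseteq\bigoplus_i\Pi_i^*\Pi_jH$. Summed over $j$, the dimensions of the right-hand sides give $M_X(1,1)=\dim H$. Hence all these inclusions are equalities, and $\Pi_i^*$ preserves every $\Pi_jH$.
\end{proof}

\begin{Rem}\label{rem:table}
If $\Psi$ is valid, then by (b) the ranks of the blocks of $\Psi_B$ form an integer table whose row and column sums count the pairs of given activity. Any bijections realizing these tables satisfy \eqref{eq:main}.
\end{Rem}

\section{The general case}

\begin{Thm}\label{thm:general}
Let $(\MM_X,m)$ be an arithmetic matroid.
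\begin{enumerate}
\item[(a)] Given distinct $v,w\in X$ and an order on $X\setminus\{v,w\}$, there is a matching which is valid for all the orders on $X$ extending it.
\item[(b)] If $r\le2$ or $|X|-r\le2$, there is a matching which is valid for all the orders on $X$.
\end{enumerate}
\end{Thm}

We obtain the matching by rounding the fractional one. A \emph{weight} on a finite set $Z$ is a nonnegative real function $\pi$ on its subsets. Its \emph{margin} on $Y\subseteq Z$ is the weight $\pi_Y(S):=\sum_{S'\cap Y=S}\pi(S')$. We regard an integer weight as a list of subsets.

\begin{Lem}\label{lem:round}
Let $\pi$ be a weight on $X$, let $v\in X$, and let $Z_h\subseteq Y_h\subseteq X\setminus v$ for $h=1,2$. Suppose that the margins of $\pi$ on $Y_1$, $Y_2$, $Z_1\cup v$ and $Z_2\cup v$ are integral. Then some integer weight on $Y_1\cup Y_2\cup v$ has the same four margins.
\end{Lem}

\begin{proof}
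Consider the following system in the unknowns $f_h(S)$, where $S\subseteq Y_h$:
\begin{gather*}
0\le f_h(S)\le\pi_{Y_h}(S),\\
\sum_{S\cap Z_h=R}f_h(S)=\pi_{Z_h\cup v}(R\cup v)\qquad(R\subseteq Z_h),\\
\sum_{S\cap Y_2=R}f_1(S)=\sum_{S\cap Y_1=R}f_2(S)\qquad(R\subseteq Y_1\cap Y_2).
\end{gather*}
This is a network flow problem. There are three layers of vertices: the subsets of $Z_1$, of $Y_1\cap Y_2$ and of $Z_2$. Each $S\subseteq Y_1$ gives an arc from $S\cap Z_1$ to $S\cap Y_2$, and each $S\subseteq Y_2$ gives an arc from $S\cap Y_1$ to $S\cap Z_2$. The capacities, supplies and demands are integers, and $f_h(S):=\pi_{Y_h\cup v}(S\cup v)$ is a real solution. By the integrality theorem for flows, there is an integer solution.

From it define weights $\nu_h$ on $Y_h\cup v$ by $\nu_h(S\cup v):=f_h(S)$ and $\nu_h(S):=\pi_{Y_h}(S)-f_h(S)$. Then $\nu_h$ has the required margins on $Y_h$ and $Z_h\cup v$. Moreover $\nu_1$ and $\nu_2$ have the same margin on $(Y_1\cap Y_2)\cup v$. So we can pair off their members in such a way that paired members agree on this set. The unions of the pairs form the required list.
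\end{proof}

\begin{Lem}\label{lem:two}
Let $Y$ be molecular for a basis $B$, and let $v,w\notin Y$ be distinct. Then some bijection $\Omega\to\Omega^*$ is equidistributed on every molecular sublist of $Z:=Y\cup\{v,w\}$.
\end{Lem}

\begin{proof}
Define a weight on $X$ by $\pi(S):=\mu(B\cup S)\mu^*(B^c\cup S)/N$. For molecular $S$, equations \eqref{eq:UV} and \eqref{eq:mol} give
\begin{equation}\label{eq:pi}
\sum_{S'\supseteq S}\pi(S')=\frac{m(B\cup S)m(B\setminus S)}{N}=m(B\triangle S).
\end{equation}
By inclusion-exclusion, the margin of $\pi$ on any molecular sublist is integral.

For molecular $S$ and $u\notin S$, let $S^u$ be the molecular sublist obtained by adding $u$ and removing the elements linked to $u$. Every molecular sublist of $Z$ lies in one of $Y$, $Y^w$, $Y^v$, $(Y^w)^v$. Apply Lemma \ref{lem:round} with $Y_1=Y$, $Y_2=Y^w$ and $Z_h\cup v=Y_h^v$. We get a list $\nu$ of $N$ subsets of $Z$ with the same margin as $\pi$ on every molecular sublist of $Z$.

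In particular this holds for $Z\setminus B$. The margin of $\pi$ there is the list of the sets $T\cap(Z\setminus B)$ with $(B,T)\in\Omega$. So there is a bijection $\Omega\to\nu$ preserving the intersection with $Z\setminus B$. Likewise there is a bijection $\nu\to\Omega^*$ preserving the intersection with $Z\cap B$. For their composite and any molecular $S\subseteq Z$, the trace of $\prod_{u\in S}P_u$ counts the members of $\nu$ containing $S$. By \eqref{eq:pi} this number is $m(B\triangle S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(a) For a basis $B$, let $Y$ consist of the elements of $X\setminus\{v,w\}$ which precede all the elements of $X\setminus\{v,w\}$ linked to them. Then $Y$ is molecular. For every extension of the order, $\Act(B)$ is a molecular sublist of $Y\cup\{v,w\}$. Now apply Lemmas \ref{lem:two} and \ref{lem:crit}.

(b) If $|X|\le1$, every bijection is equidistributed by \eqref{eq:UV}. Otherwise, for each basis $B$ choose $\{v,w\}$ containing $B$ or $B^c$. Then $Y:=X\setminus\{v,w\}$ is molecular, and the same lemmas apply with $Z=X$.
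\end{proof}

\section{The representable case}

\subsection{The Fourier matching}\label{s:fourier}

Let $(\MM_X,m)$ be represented in $G$, and let $B$ be a basis. The group $K:=G/\langle B\rangle$ has order $N$. Let $\widehat K$ be its group of characters, and let $\lambda_b:G\to\QQ$ be the coordinates with respect to $B$.

For $J\subseteq B$, let $K_J$ be the image of $G_J$ in $K$. It consists of the classes on which $\lambda_b$ is integral for all $b\in B\setminus J$. Since $G_J\cap\langle B\rangle=\langle J\rangle$, we have $|K_J|=m(J)$.

To $\chi\in\widehat K$ attach $T:=\{v\in X\mid\chi(v)=1\}$, and to $g\in K$ attach $\widetilde T:=B^c\cup\{b\mid\lambda_b(g)\in\ZZ\}$. By \eqref{eq:UV}, this gives identifications
$$
\Omega=\widehat K,\qquad\Omega^*=K,\qquad U_E=\langle E\rangle^\perp,\qquad V_I=K_{B\setminus I}.
$$
For $G=\ZZ^r$ these are the models of \cite{DM,BM}: the points of the toric arrangement cut out by $B$, and the lattice points of the half-open parallelepiped on $B$. The \emph{Fourier matching} is the unitary linear matching
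$$
(\Psi_Bf)(g):=\frac1{\sqrt N}\sum_{\chi\in\widehat K}\chi(g)f(\chi).
$$

\begin{Thm}\label{thm:fourier}
For every list $X$ as above, the Fourier matching is valid for all the orders on $X$.
\end{Thm}

\begin{Ex}
Let $b=(2,\overline1)$ and $c=(0,\overline1)$ in $\ZZ\oplus\ZZ/2\ZZ$. The only basis is $\{b\}$. The group $K\cong\ZZ/4\ZZ$ is generated by $(1,0)$, and $c$ has class $2$. The elements and the characters of activity one are the even ones. Listing both as $0,2,1,3$, we get
$$
\Psi=\frac12\left(\begin{array}{rr|rr}1&1&1&1\\1&1&-1&-1\\\hline1&-1&\mathrm i&-\mathrm i\\1&-1&-\mathrm i&\mathrm i\end{array}\right).
$$
The four blocks have rank one, and indeed $M_X(x,y)=xy+x+y+1$.
\end{Ex}

\begin{proof}[Proof of Theorem \ref{thm:fourier}]
Let $S$ be molecular for $B$, and put $J:=B\setminus S$ and $E:=S\setminus B$. By the orthogonality relations, $\prod_{b\in S\cap B}P_b=\Psi_B^{-1}\mathbf 1_{K_J}\Psi_B$ averages a function over the cosets of $K_J^\perp$. Since $E\subseteq G_J$, the group $U_E$ contains $K_J^\perp$. Hence $\mathbf 1_{U_E}$ commutes with this average. The product projects on the functions on $U_E/K_J^\perp$, so its trace is
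$$
|U_E:K_J^\perp|=\frac{m(B\cup S)m(B\setminus S)}{N}=m(B\triangle S).
$$
Thus $\Psi_B$ is equidistributed on every molecular sublist, and Lemma \ref{lem:crit} applies.
\end{proof}

\subsection{Two arbitrary orders}

If we insist on a bijection, we can still treat any two orders together.

\begin{Thm}\label{thm:twoorders}
Suppose that $(\MM_X,m)$ is representable, or that the multiplicity of each basis is a power of a prime. Then for any two orders on $X$ there is a matching which is valid for both.
\end{Thm}

The next lemma holds in every arithmetic matroid.

\begin{Lem}\label{lem:blocks}
Let $B$ be a basis and $J\subseteq B$. There are a partition $\alpha_J$ of $\Omega$ into $m(J)$ blocks of equal size, and a partition $\beta_J$ of $\Omega^*$ into blocks of size $m(J)$, such that $U_c$ is a union of blocks whenever $c\in B^c$ depends on $J$, and $V_b$ is a union of blocks whenever $b\in B\setminus J$. In the representable case one can take the cosets of $K_J^\perp$ and of $K_J$.
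\end{Lem}

\begin{proof}
By axiom (2), $m(J)$ divides $|V_I|$ for all $I\subseteq B\setminus J$. If the elements of $E\subseteq B^c$ depend on $J$, then \eqref{eq:mol} gives $|U_E|=m(J\cup E)\cdot N/m(J)$. By inclusion-exclusion, the atoms of the Boolean algebras generated by these two families have sizes divisible by $m(J)$ and by $N/m(J)$ respectively. It remains to subdivide them. The last assertion follows from $K_J^\perp\subseteq U_c$ and $K_J\subseteq V_b$.
\end{proof}

\begin{Lem}\label{lem:konig}
Let $d_1\mid d_2\mid N$, and let $\Omega,\Omega^*$ be any sets of size $N$. For $h=1,2$, let $\alpha_h$ partition $\Omega$ into $d_h$ blocks of equal size, and let $\beta_h$ partition $\Omega^*$ into blocks of size $d_h$. Then some bijection $\Omega\to\Omega^*$ sends each block of $\alpha_h$ to a transversal of $\beta_h$, for both values of $h$.
\end{Lem}

\begin{proof}
If all degrees of a bipartite multigraph are divisible by $d$, its edges can be coloured with $d$ colours so that the colours appear equally often at each vertex. This standard fact follows by splitting the vertices and applying K\"onig's edge colouring theorem.

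View $\Omega$ as the edge set of a bipartite multigraph on the blocks of $\alpha_1$ and $\alpha_2$, and colour it in this way with the $N/d_2$ blocks of $\beta_2$. Similarly, use $\beta_1$ and $\beta_2$ to colour $\Omega^*$ with the $d_1$ blocks of $\alpha_1$. Through its block and its colour, every element of either set now has a label in $\alpha_1\times\beta_2$. Each label occurs $d_2/d_1$ times on each side, so there is a bijection preserving labels.

It sends a block of $\alpha_1$ to a colour class of $\Omega^*$, which is a transversal of $\beta_1$. A block of $\alpha_2$ contains each colour once, so its image is a transversal of $\beta_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twoorders}]
Fix $B$, and let $J_h:=B\setminus\Act(B)$ for the $h$-th order. Suppose that $\psi_B$ sends the blocks of $\alpha_{J_h}$ to transversals of $\beta_{J_h}$. Then $|U\cap\psi_B^{-1}(V)|=|U||V|/N$ for all unions of blocks $U$ and $V$. By \eqref{eq:mol} and \eqref{eq:UV}, $\psi_B$ is equidistributed on $\Act(B)$.

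If $N$ is a prime power, one of $m(J_1),m(J_2)$ divides the other, and Lemma \ref{lem:konig} gives such a bijection for both orders. In the representable case the partitions into cosets are products over the Sylow subgroups of $K$. We apply the lemma to each Sylow subgroup and take the product of the bijections.
\end{proof}

\section{The algebraic case}

Let $k\subseteq L$ be a finitely generated extension of fields of characteristic zero, and let $X$ be a list in $L$ such that $L$ is algebraic over $k(X)$. Transcendence degree defines the \emph{algebraic matroid} $\MM_X$. Let $L_A$ be the algebraic closure of $k(A)$ in $L$, and set
$$
m(A):=[L_A:k(A)].
$$
For instance, $X$ may be the list of coordinate functions on an irreducible complex affine variety. The multiplicities of the bases are then the base degrees considered in \cite{Ro}.

\begin{Thm}\label{thm:fields}
The pair $(\MM_X,m)$ is an arithmetic matroid, and it has a unitary linear matching which is valid for all the orders on $X$.
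\end{Thm}

\begin{Ex}
A list in $\ZZ^s/\Lambda$ is obtained by taking monomials, with $k\subseteq L$ the fraction fields of $\QQ[\Lambda]\subseteq\QQ[\ZZ^s]$. So this class contains the representable arithmetic matroids. It is strictly larger: for $X=\{t^2,(t+1)^2\}$ in $\CC(t)$ over $\CC$, both bases have multiplicity $2$, while $m(\emptyset)=m(X)=1$. No list in $\ZZ$ behaves in this way.
\end{Ex}

Fix an algebraic closure $\overline L$ and a basis $B$. Let $\Sigma$ be the set of the $m(B)$ embeddings $L\to\overline L$ over $k(B)$. For $E\subseteq X$, let $\Sigma_E$ consist of those fixing each element of $E$.

\begin{Lem}\label{lem:galois}
There are orthogonal projections $R_J$ of $\CC^\Sigma$, for $J\subseteq B$, such that $R_B=1$ and $R_JR_{J'}=R_{J\cap J'}$. If the elements of $E$ lie in $L_J$, then $R_J$ commutes with $\mathbf 1_{\Sigma_E}$ and $\tr(R_J\mathbf 1_{\Sigma_E})=m(J\cup E)$.
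\end{Lem}

\begin{proof}
We use two facts from \cite[Chapter VIII, \S4]{La}. In characteristic zero, if $F$ is algebraically closed in $F'$, then $F'$ and $\overline F$ are linearly disjoint over $F$. Two algebraically independent extensions of an algebraically closed field are linearly disjoint over it.

Let $F_J$ be the algebraic closure of $k(J)$ in $\overline L$. The group $\Gamma:=\mathrm{Gal}(\overline L/k(B))$ acts on $\Sigma$ and on $F_J$. Let $\Gamma_J$ be the kernel of the action on $F_J$, and let $R_J$ average over the image of $\Gamma_J$ in the permutations of $\Sigma$.

To prove $R_JR_{J'}=R_{J\cap J'}$, it suffices to show that the product of the normal subgroups $\Gamma_J$ and $\Gamma_{J'}$ is $\Gamma_{J\cap J'}$. One inclusion is clear. Let $\gamma\in\Gamma_{J\cap J'}$, and put $J'':=(B\setminus J)\cup J'$. The fields $F_J$ and $F_{J''}$ are algebraically independent over $F_{J\cap J'}$, hence linearly disjoint. So their compositum has an automorphism equal to $\gamma$ on $F_J$ and to the identity on $F_{J''}$. It extends to some $\gamma'\in\Gamma_{J'}$, and $\gamma'^{-1}\gamma\in\Gamma_J$.

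Now consider the restriction from $\Sigma$ to the set of embeddings $L_J\to F_J$ over $k(J)$. It is onto, because $B\setminus J$ is algebraically independent over $F_J$. We claim that its fibres are the orbits of $\Gamma_J$. They are clearly $\Gamma_J$-stable. If $\sigma$ and $\tau$ agree on $L_J$, then $\sigma L$ and $\tau L$ are both linearly disjoint from $F_J$ over $\sigma L_J$. So $\tau\sigma^{-1}$ extends by the identity on $F_J$, and then to an element of $\Gamma_J$. This proves the claim.

It follows that $\Sigma_E$ is a union of $[L_J:k(J\cup E)]=m(J\cup E)$ orbits of $\Gamma_J$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fields}]
If $v$ depends on $A$, then $L_{A\cup v}=L_A$, which gives axiom (1). Otherwise $L_A(v)\subseteq L_{A\cup v}$ has degree $m(A)$ over $k(A\cup v)$, which gives (2). In the situation of (3),
$$
\frac{m(A)}{m(A\cup T)}=[k(A\cup T):k(A)]=[k(A\cup F\cup T):k(A\cup F)]=\frac{m(A\cup F)}{m(A\cup F\cup T)}.
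$$
The sum in (4) counts the embeddings $L_A\to\overline L$ over $k(A)$ which fix no element of $A'\setminus A$. For (5), apply Lemma \ref{lem:galois} to the extension $k(A)\subseteq L_{A'}$ and its basis $B=A'\setminus A$. The sum is then the trace of the projection $\prod_{b\in B}(1-R_{B\setminus b})$.

Return to a basis $B$ of $X$. Attaching to an embedding the elements of $X$ that it fixes identifies $\Sigma$ with $\Omega$, by \eqref{eq:UV}. The projections $R_{B\setminus b}$ commute, and $\tr\prod_{b\in I}R_{B\setminus b}=m(B\setminus I)=|V_I|$. So a common orthonormal eigenbasis can be indexed by $\Omega^*$ in such a way that $R_{B\setminus b}$ becomes $\mathbf 1_{V_b}$. By Lemma \ref{lem:galois}, the resulting unitary map $\Psi_B$ is equidistributed on every molecular sublist. We conclude by Lemma \ref{lem:crit}.
\end{proof}

\section{Two counterexamples}

\begin{Thm}\label{thm:no1}
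There is an arithmetic matroid of rank $3$ on $7$ elements, with multiplicities in $\{1,2,4\}$, which has three orders with no common valid linear matching. The three orders agree outside a set of three elements.
\end{Thm}

This example and its dual show that the number two is optimal in Theorem \ref{thm:general}, and in the prime power case of Theorem \ref{thm:twoorders}. They also show that Theorem \ref{thm:fields} does not extend to all arithmetic matroids.

\begin{Thm}\label{thm:no2}
There is a list of vectors in $\ZZ^{15}$ for which no bijective matching is valid for all orders.
\end{Thm}

Validity is an identity for a sum over all the bases, so errors at different bases might cancel. The following lemma lets us isolate one basis.

\subsection{A necessary condition}

Let $\mathcal A$ be the family of sublists of size $r$ and rank $r-1$. Each $A\in\mathcal A$ contains a unique circuit $C_A$. Let $D_A$ be the set of elements which do not depend on $A$. Given a linear matching, $b\in D_A$ and $c\in C_A$, put $t(A,b,c):=\tr(P_bP_c)$, computed for the basis $A\triangle\{b,c\}$.

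\begin{Lem}\label{lem:nec}
\begin{enumerate}
\item[(a)] If the linear matching is valid for an order, then
$$
\sum_{A\in\mathcal A}t(A,\min D_A,\min C_A)=\sum_{A\in\mathcal A}m(A).
$$
\item[(b)] If $m(A\cup b)=m(A)$ or $m(A\setminus c)=m(A)$, then $t(A,b,c)=m(A)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) The right-hand side is $\partial_x\partial_yM_X(1,1)$. By Lemma \ref{lem:crit}(b) this equals $\sum_{i,j}ij\tr(\Pi_i^*\Pi_j)$. That is the sum of $\tr(P_bP_c)$ over all bases $B$ and all active $b\in B$ and $c\in B^c$. By Theorem \ref{thm:crapo}, the map $(B,b,c)\mapsto A=B\triangle\{b,c\}$ is a bijection from these triples to $\mathcal A$. Here $C_A$ consists of $c$ and the elements linked to $c$, so $c=\min C_A$. Likewise $b=\min D_A$.

(b) We have $|U_c|=m(A\cup b)$ and $|V_b|=m(A\setminus c)$, and their product is $Nm(A)$ by \eqref{eq:mol}. So one of $P_b,P_c$ has trace $m(A)$ and the other is the identity.
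\end{proof}

\subsection{An example of rank three}

\begin{proof}[Proof of Theorem \ref{thm:no1}]
Let $X=\{b_1,b_2,b_3,c_1,c_2,c_3,z\}$. Take the simple matroid of rank $3$ whose only dependent triples are the lines $\ell_i:=\{c_i,b_j,b_k\}$, where $\{i,j,k\}=\{1,2,3\}$. Define $m$ as follows:
$$
\begin{array}{c|ccccc}
 & |A|\le2 & A\text{ a line} & A\text{ a basis} & |A|=4 & |A|\ge5\\\hline
z\notin A & 2&1&4&2&1\\
z\in A & 2& &2&1&1
\end{array}
$$
Axioms (1) and (2) can be read from the table. In (3) we may assume that $F$ and $T$ are nonempty. Then $A\cup T$ is dependent and not spanning, so it is a line, with $|A|=2$ and $|F|=1$. The axiom reads $2\cdot1=2\cdot1$ if $F=\{z\}$, and $2\cdot2=4\cdot1$ otherwise.

For (4), if $\rk(A)\le2$ then $|A'\setminus A|\le1$, and the inequality follows from (1). If $A$ contains a basis $B$, it suffices to exhibit subsets $U_c$ of an $m(B)$-element set with $|\bigcap_{c\in E}U_c|=m(B\cup E)$. If $z\in B$, take $U_c=\{0\}\subset\{0,1\}$ for all $c$. If $z\notin B$, work in $\{0,1,2,3\}$. Take $U_z=\{0\}$, and take $\{0,1\}$, $\{0,2\}$, $\{0,3\}$ for the other three elements.

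For (5), assume $A\ne A'$. If $A'$ is independent, the sum is $m(A')-2\ge0$. Otherwise $A$ is a line and $|A'\setminus A|=1$, so the inequality follows from (2).

For $i=1,2,3$ consider the order
$$
b_i<z<c_1<c_2<c_3<b_j<b_k\qquad(j<k),
$$
and suppose that $\Psi$ is valid for all three. The family $\mathcal A$ consists of the lines. In the $i$-th order we have $\min D_{\ell_j}=\min D_{\ell_k}=z$, so these two lines each contribute $1$ by Lemma \ref{lem:nec}(b). Lemma \ref{lem:nec}(a) then gives $t(\ell_i,b_i,c_i)=1$.

Now fix $B=\{b_1,b_2,b_3\}$, and label $\Omega$ so that $U_{c_i}=\{0,i\}$. Since $|V_I|=2$ for every nonempty $I$, the three $P_{b_i}$ equal one idempotent $Q$ of rank two. We have just shown that $\tr(QP_{c_i})=1$ for all $i$.

In the $i$-th order $\Act(B)=\{b_i,c_i\}$, so $Q$ commutes with $P_{c_i}$ by Lemma \ref{lem:crit}(b). The sets $U_{c_i}$ separate the points of $\Omega$, hence $Q$ is diagonal. Thus $Q=\mathbf 1_V$ for a two-element set $V$ meeting each $\{0,i\}$ exactly once. But every two-element set is some $\{0,i\}$ or the complement of one. This is a contradiction.
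\end{proof}

\subsection{A representable example}

\begin{proof}[Proof of Theorem \ref{thm:no2}]
Let $K:=\FF_2^4$. Let $B$ be the set of its $15$ nonzero linear forms, regarded also as the standard basis of $\QQ^B$. For $u\in K$ put $\overline u:=\frac12\sum_{b(u)=1}b\in\QQ^B$. The vectors $\overline u$ and $B$ generate a lattice $G\cong\ZZ^{15}$, and $u\mapsto\overline u$ identifies $K$ with $G/\langle B\rangle$. For $u\ne0$ and $b\in B$ with $b(u)=0$, put
$$
c_{b,u}:=\Bigl(\sum_{b'\ne b}b'\Bigr)-\overline u.
$$
Let $X$ consist of $B$, these $105$ vectors, and a second copy of $B$. Suppose that a matching $\psi$ is valid for all orders.

Fix $c=c_{b,u}$. Its coordinate at $b$ is zero, and its other coordinates are $1$ or $\frac12$. So $A:=B\triangle\{b,c\}$ is a circuit belonging to $\mathcal A$. By \eqref{eq:mol}, $m(A)=8\cdot8/16=4$. Choose $b'$ with $b'(u)=1$. The vector $2c$ is integral and has coordinate $1$ at $b'$, so $\langle A\setminus b'\rangle=\langle A\rangle$. Hence $t(A,b,b')=4$ by Lemma \ref{lem:nec}(b).

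Order $X$ by taking first $b$, then the rest of $A^c$, then $c$, then $b'$, then the rest of $A$. Compare this with the order in which $c$ and $b'$ are exchanged. Since $A^c$ contains a basis, it meets $D_{A'}$ for every $A'\in\mathcal A$, so $\min D_{A'}$ does not change. Moreover $\min C_{A'}$ changes only if $C_{A'}\subseteq A$, which forces $A'=A$. Lemma \ref{lem:nec}(a) therefore gives $t(A,b,c)=t(A,b,b')=4$.

Write $\phi:=\psi_B:\widehat K\to K$ as in Section \ref{s:fourier}, and regard characters as linear forms. We have shown that the eight-element sets $\{\chi\mid\chi(u)=0\}$ and $\{\chi\mid b(\phi\chi)=0\}$ meet in four points. Consequently, for every $u\ne0$,
$$
\sum_{\chi}(-1)^{\varepsilon\chi(u)+b(\phi\chi)}=0
$$
whenever $\varepsilon\in\FF_2$ and the linear form $b$ are not both zero, and $b(u)=0$. (If one of them is zero, this only uses that $\phi$ is bijective.) These are all the nontrivial character sums of the map
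$$
\widehat K\to\FF_2\times K/\langle u\rangle,\qquad\chi\mapsto(\chi(u),\,\phi\chi+\langle u\rangle),
$$
so this map is a bijection.

Given $\chi\ne\chi'$, take $u=\phi\chi+\phi\chi'$. The second coordinates of their images agree, so $\chi(u)\ne\chi'(u)$. Hence the $16\times16$ matrix over $\FF_2$ with entries
$$
(\chi+\chi')(\phi\chi+\phi\chi')=\chi(\phi\chi)+\chi'(\phi\chi')+\chi(\phi\chi')+\chi'(\phi\chi)
$$
has zeros on the diagonal and ones elsewhere. Its square is the identity. But the right-hand side shows that its rank is at most $1+1+4+4=10$, a contradiction.
\end{proof}

\begin{Rem}
The last step is a form of the known nonexistence of ovoids in the orthogonal space $O_{10}^+(2)$; see Kantor \cite{Ka}, and Blokhuis and Moorhouse \cite{BlM} for the method of $p$-ranks.
\end{Rem}

\begin{Rem}
We do not know whether Theorem \ref{thm:twoorders} holds for every arithmetic matroid. Nor do we know the least rank possible in Theorem \ref{thm:no2}, which is at least $3$ by Theorem \ref{thm:general}.
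\end{Rem}

\section{A remark on dilations}

For a positive integer $n$, put $m_n(A):=n^{\rk(A)}m(A)$. The function $n^{\rk(A)}$ satisfies the five axioms, and a product of multiplicity functions is again one \cite{DeM}. So $(\MM_X,m_n)$ is an arithmetic matroid, with polynomial $n^rM_X(1+\frac{x-1}{n},y)$. For $X$ in $\ZZ^r$ it is represented by the list $nX$. The obstructions of the previous section disappear when $n$ is large.

\begin{Thm}
If $n\ge r\cdot m(B)$ for every basis $B$, then $(\MM_X,m_n)$ has a bijective matching which is valid for all orders. If $(\MM_X,m)$ is representable, then $n\ge r$ suffices.
\end{Thm}

\begin{proof}
Fix $B$, and let $\Omega_n,\Omega_n^*$ be its lists for $m_n$. Then $\Omega_n$ consists of $n^r$ copies of $\Omega$. For $J\subseteq B$, let $W_J\subseteq\Omega_n^*$ consist of the pairs with $B\setminus\widetilde T\subseteq J$, so that $|W_J|=n^{|J|}m(J)$. We construct $\tau:\Omega_n^*\to\Omega$ such that, for every $J$, each block of the partition $\alpha_J$ of Lemma \ref{lem:blocks} has exactly $n^{|J|}$ preimages in $W_J$.

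We proceed by induction on $|J|$. When we reach $J$, the map is already defined on $\bigcup_{b\in J}W_{J\setminus b}$. This set has at most $|J|n^{|J|-1}N$ elements, so under the first hypothesis no block has more than $n^{|J|}$ preimages in it. In the representable case, a coset of $K_J^\perp$ lies in a coset of each $K_{J\setminus b}^\perp$. It therefore has at most $|J|n^{|J|-1}\le n^{|J|}$ preimages there, as soon as $n\ge r$. In both cases we use the pairs with $B\setminus\widetilde T=J$ to bring each block up to $n^{|J|}$ preimages.

For $J=B$ the blocks are points, so $\tau$ lifts to a bijection $\Omega_n^*\to\Omega_n$. Let $S$ be molecular and $J=B\setminus S$. The set $U_{S\setminus B}$ is a union of $m(B\triangle S)$ blocks of $\alpha_J$, so it has $n^{|J|}m(B\triangle S)=m_n(B\triangle S)$ preimages in $W_J$. The inverse bijection is thus equidistributed on every molecular sublist, and Lemma \ref{lem:crit} applies.
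\end{proof}

\end{document}
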